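\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Tad}{\mathrm{Bad}_{\Theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Badly approximable linear forms: the optimal loss]{Badly approximable linear forms on manifolds: the optimal loss for an arbitrary matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bengoechea, Moshchevitin and Stepanova proved that the weighted twisted badly approximable points are winning on curves and affine subspaces, provided that the matrix is itself badly approximable. We remove this hypothesis and determine the exact cost. On a non-degenerate proper submanifold, the winning property holds for every matrix if and only if the Diophantine inequality is relaxed by a factor that outgrows every power of $\log\log\log|q|$ (equal weights) or of $\log\log|q|$ (unequal weights). We also find the thresholds for almost every matrix. Without any relaxation, it is typically the complement that is winning.
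\end{abstract}

\maketitle

\section{Introduction}

A theorem of Khintchine \cite{KH} provides, for each real $\theta$, a real $x$ with $\inf_{q\ge1} q\|q\theta-x\|>0$. Tseng \cite{T} showed that these $x$ form a winning set for Schmidt's game. Einsiedler and Tseng \cite{ET} and Moshchevitin \cite{NGM} extended this to systems of linear forms. None of these results needs an assumption on $\theta$.

The situation is different with weights or on submanifolds. Fix positive weights $\mathbf k=(k_1,\dots,k_n)$ with sum $1$ and a real $n\times m$ matrix $\Theta$, and let $\Theta_i(q)$ be the $i$-th coordinate of $\Theta q$. For $q\in\Z^m$ and $x\in\R^n$ put
$$
\Psi(q,x)=\max_{1\le i\le n}\bar q^{\,mk_i}\|\Theta_i(q)-x_i\|,\qquad \bar q=\max(1,|q|).
$$
The set of twisted badly approximable points is
$$
\Tad=\{x\in\R^n:\ \inf_{q\ne0}\Psi(q,x)>0\},
$$
and $\Theta$ is called badly approximable if $0\in\Tad$. Such matrices form a null set.

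For badly approximable $\Theta$, Harrap and Moshchevitin \cite{HM} proved that $\Tad$ is winning. Under the same hypothesis, Bengoechea, Moshchevitin and Stepanova \cite{BMS} proved that it is winning on each $C^1$ curve $(f_1,\dots,f_n)$ on which no $f_i'$ vanishes, and that it is \emph{isotropically winning}, that is, winning on all affine subspaces. For equal weights, and still for badly approximable $\Theta$, Beresnevich, Simmons and Velani \cite[Theorem 6]{BSV} obtained absolute winning. In the other direction, Dyakova \cite{Dy} constructed a totally irrational $\Theta$, with $n=2$, $m=1$ and equal weights, for which $\Tad$ misses a segment. By comparison, the homogeneous weighted badly approximable points are now known to be winning on all analytic non-degenerate curves \cite{BNY} and manifolds \cite{DS}.

In this paper we drop the hypothesis on $\Theta$. By a \emph{loss} we mean a non-decreasing function $\Phi:[1,\infty)\to[1,\infty)$, and we put
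$$
\Tad^\Phi=\{x\in\R^n:\ \inf_{q\ne0}\Phi(\bar q)\Psi(q,x)>0\}.
$$
We determine the losses for which this set is winning on a manifold, both for every $\Theta$ and for almost every $\Theta$.

\section{Statement and discussion of results}

Throughout, $|\cdot|$ is the Euclidean norm and $d=n+m$. A \emph{manifold} is a set $\M=f(U)$, where $U\subset\R^D$ is open and convex, $D\ge1$, and $f:U\to\R^n$ is an injective $C^1$ immersion. A map from $U$ to a Euclidean space $L$ is \emph{non-degenerate} if, for some $l\ge 1$, it is $C^l$ and its partial derivatives of orders $1,\dots,l$ span $L$ at every point. We call $\M$ non-degenerate if $f:U\to\R^n$ is. This is the usual curvature condition; the word has a weaker meaning in \cite{BMS}.

We use two games, played with closed Euclidean balls in $U$. In Schmidt's $(\alpha,\beta)$-game \cite{Sch}, Bob and Alice choose nested balls in turn, Alice multiplying the radius by $\alpha$ and Bob by $\beta$. In the hyperplane absolute game with parameter $\beta<1/3$, Alice answers a ball of radius $\rho$ by deleting the closed $\beta\rho$-neighbourhood of a hyperplane, and Bob chooses a ball of radius at least $\beta\rho$ in what remains. In both games Bob starts, and Alice wants the intersection of the balls to meet $f^{-1}(S)$. The set $S$ is \emph{winning on $\M$} if she can achieve this in the first game for some $\alpha$ and all $\beta$. It is \emph{HAW on $\M$} if she can achieve it in the second game for all $\beta$. HAW sets are winning, with any $\alpha<1/2$, they have full dimension, and they are stable under countable intersections \cite{BFKRW}. In particular, countable sets may be removed from them.

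If the weights are equal and $D=n$, then $\Tad$ is always winning \cite{ET,NGM}. In every other case we call $\M$ \emph{admissible}. We say that $\Phi$ \emph{dominates} a function $F$ if $\Phi(Q)/F(Q)^A\to\infty$ for every $A>0$.

\begin{theorem}\label{all}
Let $\M$ be an admissible non-degenerate $C^2$ manifold and let $\Phi$ be a loss. The following are equivalent.
\begin{itemize}
\item[(a)] $\Tad^\Phi$ is HAW on $\M$ for every $\Theta$.
\item[(b)] $\Tad^\Phi$ is winning on $\M$ for every $\Theta$.
\item[(c)] $\Phi$ dominates $\log\log\log Q$ if the weights are all equal, and dominates $\log\log Q$ if they are not.
\end{itemize}
\end{theorem}

Curvature is needed here: on the segment constructed in \cite{Dy}, no loss of size $Q^{o(1)}$ is sufficient. For typical matrices much less is needed. Let $E_k\subset\R^n$ be the span of the coordinate vectors with $k_i=k$. The \emph{leading weight} of $\M$ is the largest $k=k_i$ for which $f_i$ is not constant. The \emph{leading part} of $\M$ is the projection of $f$ onto this $E_k$.

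\begin{theorem}\label{ae}
Let $\Phi$ be a loss.
\begin{itemize}
\item[(i)] Suppose that $\Phi$ dominates $\log\log\log Q$, and let $L\ne0$ be a subspace of some $E_k$. For almost every $\Theta$, the set $\Tad^\Phi$ is HAW on every manifold whose leading part is, up to an additive constant, a non-degenerate map to $L$.
\item[(ii)] Suppose that $\Phi$ does not dominate $\log\log\log Q$. For almost every $\Theta$, the set $\Tad^\Phi$ is winning on no admissible $C^2$ manifold.
\end{itemize}
\end{theorem}

Part (i) applies to any given non-degenerate manifold or affine subspace. If the weights are pairwise distinct, there are only $n$ choices of $L$. So for almost every $\Theta$ the conclusion holds at once on all affine subspaces and all the curves of \cite{BMS}, and for $n\ge2$ the loss is optimal. When a weight is repeated, the isotropic property costs much more.

\begin{theorem}\label{iso}
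Suppose that $\kappa=\max_k\dim E_k\ge2$. Let $\Phi(Q)=(\log 3Q)^a$ with $a\ge0$, and put
$$
a_0=\frac1{n(n+m+1-\kappa)}.
$$
For almost every $\Theta$, the set $\Tad^\Phi$ is HAW on every affine subspace of positive dimension if $a>a_0$, and is disjoint from some straight line if $a<a_0$.
\end{theorem}

Finally, without a loss the conclusions of \cite{BMS} are typically reversed.

\begin{theorem}\label{rev}
For almost every $\Theta$, the set $\R^n\setminus\Tad$ is HAW on every admissible manifold whose leading part has nowhere vanishing derivative.
\end{theorem}

For $n\ge2$ this covers all the curves of \cite{BMS} and all proper affine subspaces of positive dimension. Two winning sets always meet, so $\Tad$ is winning on none of them. We do not treat the endpoint $a=a_0$, and we do not characterize the individual matrices for which $\Tad$ is winning on a given manifold.

Sections 3 and 4 contain the positive and the negative halves of Theorems \ref{all} and \ref{ae}. Theorems \ref{iso} and \ref{rev} are proved in Sections 5 and 6.

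\section{Proof of Theorems \ref{all} and \ref{ae}: sufficiency}

\subsection{Outline of the proof}
As in \cite[Ch.~V]{C} and \cite{NGM,BMS}, we construct integer vectors $u_r$, bound $\|u_r\cdot x\|$ from below, and apply transference. In \cite{BMS} the hypothesis on $\Theta$ makes the projections of the $u_r$ onto the tangent space lacunary. Our substitute is Lemma \ref{gap}, a gap principle valid for all matrices and all directions. It shows that very few of these projections can have the same size. Lemma \ref{game} turns such a count into a strategy for Alice.

\subsection{Dual setting}
Identify $\R^n$ with $\R^n\times\{0\}\subset\R^d$. Put $\chi_i=k_i$ for $i\le n$ and $\chi_i=-1/m$ for $n<i\le d$, and let $g_t=\mathrm{diag}(e^{\chi_it})$. The lattices
$$
\Lambda_\Theta=\{(\Theta q+p,q)\},\qquad \Lambda_\Theta^*=\{(u,v-\Theta^Tu)\}\qquad(p,u\in\Z^n,\ q,v\in\Z^m)
$$
are dual to each other, and $(g_t\Lambda_\Theta)^*=g_{-t}\Lambda_\Theta^*$. Let $|w|_t$ be the supremum norm of $g_{-t}w$. Then $|w|_{t'}\le e^{|t-t'|}|w|_t$.

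Call $w\in\Lambda_\Theta^*\setminus\{0\}$ \emph{short} at time $t$ if $|w|_t\le3$. These times form a closed interval. Put $t_0=2m$. Given $t_{r-1}$, choose among the vectors short at $t_{r-1}$ one, $w_r$, that remains short for the longest time, and let $t_r$ be the last time at which it is short. We stop if $t_r=\infty$. Minkowski's theorem gives a non-zero $w\in\Lambda_\Theta^*$ with $|w|_{t_{r-1}}\le1$, so $t_r\ge t_{r-1}+1$. The component $u_r\in\Z^n$ of $w_r$ is non-zero because $e^{t_0/m}>3$.

Let $a_r$ be the first time at which $w_r$ is short. By construction, no vector is short both at $t_{r-1}$ and after $t_r$. Hence for $r\ge2$
\begin{equation}\label{ar}
r\le t_{r-2}<a_r\le t_{r-1},\qquad \max_i|u_{r,i}|e^{-k_ia_r}=3 .
\end{equation}
It follows that the $a_r$ increase, that $a_{r+2}\ge a_r+1$, and that
\begin{equation}\label{noshort}
\text{no vector is short throughout }[a_r,a_{r+2}].
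\end{equation}

\subsection{A gap principle}

\begin{lemma}\label{gap}
Let $v\in\R^d$ and $N>0$, and let $I$ be an interval of length $\Delta\ge2$. The set
$$
\mathcal R=\{r\ge2:\ a_r\in I,\ N\le|v\cdot w_r|\le2N\}
$$
has $O((\log\Delta)^d)$ elements. The constant depends only on $m$ and $\mathbf k$.
\end{lemma}

\begin{proof}
We may assume that $N=1$. A \emph{block} is a set of at least three consecutive elements of $\mathcal R$. Its span is the span of the corresponding $w_r$, and its interval is the convex hull of the corresponding $a_r$. We first show that there are $O(\log\Delta)$ disjoint blocks with a given span $W$. Put
$$
F(t)=\max\{|v\cdot w|:\ w\in W,\ |w|_t\le1\}.
$$

Consider a block with span $W$. Let $\ell\ge1$ be the length of its interval and let $t$ be a point of this interval. Its vectors satisfy $|w_r|_t\le3e^\ell$, so $F(t)\ge e^{-\ell}/3$. By \eqref{noshort}, every non-zero $w\in\Lambda^*_\Theta$ has $|w|_t>3e^{-\ell}$. Choose a basis of $W$ among the vectors of the block. By Minkowski's theorem, its image under $g_{-t}$ generates a lattice of covolume $\gg e^{-d\ell}$ in $g_{-t}W$. By Cramer's rule, any $w\in W$ with $|w|_t\le1$ has coefficients $O(e^{2d\ell})$ in this basis. Thus $F(t)\ll e^{2d\ell}$, and
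\begin{equation}\label{F}
|\log F(t)|\ll\ell .
\end{equation}

On the other hand, by duality of norms,
$$
F(t)=\min\Big\{\sum_i|v_i'|e^{\chi_it}:\ v'\in v+W^\perp\Big\}.
$$
The sum is linear on each closed orthant, so the minimum is attained at a vertex of the intersection of $v+W^\perp$ with an orthant. Such a vertex is the only point of $v+W^\perp$ at which a certain set of coordinates vanishes. So there are at most $2^d$ vertices, and they do not depend on $t$. Write each non-zero coordinate of each vertex as $|v_i'|=e^{-\chi_i\tau}$. This gives at most $d2^d$ numbers $\tau$, and for every $t$ we have $F(t)\asymp e^{\chi_i(t-\tau)}$ for one of them and some $i$.

No $\chi_i$ is zero. By \eqref{F}, the interval of our block therefore lies within $O(\ell)$ of one of the numbers $\tau$. Disjoint blocks have disjoint intervals, so $O(1)$ of them have $\ell$ in a given dyadic range. Hence the number of disjoint blocks with span $W$ is less than some integer $K\ll\log\Delta$, independent of $W$.

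Now we show by induction that a block with $3K^j$ elements has a span of dimension greater than $j$. This is clear for $j=0$. For $j\ge1$, cut the block into $K$ blocks with $3K^{j-1}$ elements. Their spans have dimension at least $j$ and are not all equal, which proves the assertion. Taking $j=d$ gives $\#\mathcal R<3K^d$.
\end{proof}

\subsection{A strategy for Alice}
Let $\varphi_1,\varphi_2,\dots\in C^1(U)$ and put $N_r(s)=|\nabla\varphi_r(s)|$. We call $r$ \emph{$\epsilon$-regular at $s$} if $N_r(s)\ge r$, the ball with centre $s$ and radius $1/N_r(s)$ lies in $U$, and $|\nabla\varphi_r-\nabla\varphi_r(s)|\le\epsilon N_r(s)$ on this ball. Put
$$
P_r(s,C)=\#\{r'\le CN_r(s):\ C^{-1}N_r(s)\le N_{r'}(s)\le CN_r(s)\}.
$$
The next lemma replaces the lacunary lemma of \cite{NGM}. The weighting in its proof is in the spirit of the percentage and potential games of \cite{BFS,FSU}.

\begin{lemma}\label{game}
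The points $s\in U$ with the following property form a HAW set. There is $C\ge1$ such that
$$
\|\varphi_r(s)\|\ge(2P_r(s,C))^{-C}
$$
for every $r\ge C$ that is $C^{-1}$-regular at $s$.
\end{lemma}

\begin{proof}
Fix $\beta$ and put $\epsilon=\beta/100$. A \emph{stage} consists of two moves by each player. At her second move Alice \emph{bisects}, that is, she uses a hyperplane through the centre. If $B_i$ is the ball at the start of stage $i\ge0$ and $\rho_i$ is its radius, then $\beta^2\rho_i\le\rho_{i+1}\le\rho_i/2$.

Call $(r,i)$ a \emph{task} if $r$ is $\epsilon$-regular at some $s_0\in B_i$ with
$$
\beta^2/10\le\rho_iN_r(s_0)\le1/10 .
$$
Stage $i$ has a finite number $p_i$ of tasks. For each task fix such an $s_0$, write $N=N_r(s_0)$, and put
$$
Z_j=\{s\in B_j:\ \|\varphi_r(s)\|\le\epsilon\rho_jN\}\qquad(j\ge i).
$$
These sets decrease. The task is \emph{open} at stage $j$ if $Z_j\ne\emptyset$. Since $\varphi_r$ varies by less than $1/4$ on $B_i$, its values on $Z_j$ have the same nearest integer. Hence
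$$
|\nabla\varphi_r(s_0)\cdot(s-s')|\le4\epsilon\rho_jN\qquad(s,s'\in Z_j),
$$
and $Z_j$ lies within $\beta\rho_j/2$ of a hyperplane. By compactness there is a family of $H=H(\beta,D)$ hyperplanes, depending on $B_j$, such that every such set lies within $\beta\rho_j$ of one of them.

At stage $j$ give each open task $(r,i)$ the weight $(1+1/H)^{j-i}/p_i$, and let $\Sigma_j$ be the total weight. With her first move Alice closes tasks of total weight at least $\Sigma_j/H$. Then $\Sigma_0\le1$ and $\Sigma_{j+1}\le(1-H^{-2})\Sigma_j+1$, so $\Sigma_j\le H^2$ for all $j$. Therefore $(r,i)$ is closed at some stage $j$ with $j-i\ll_{\beta,D}\log2p_i$. At the limit point $s$ of the game we get
$$
\|\varphi_r(s)\|>\epsilon\beta^{2(j-i)+2}/10\ge(2p_i)^{-C},
$$
where $C$ is large in terms of $\beta$, $D$ and $\rho_0$.

If $r\ge C$ is $C^{-1}$-regular at $s$, then $\beta^2/10\le\rho_iN_r(s)\le1/10$ for some $i$, and $(r,i)$ is a task. Every task $(r',i)$ satisfies $r'\le1/\rho_i$ and $N_{r'}(s)\asymp_\beta1/\rho_i$. Thus $p_i\le P_r(s,C)$.
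\end{proof}

\begin{lemma}\label{grad}
Let $h:U\to L$ be non-degenerate and let $\xi_r\in L$ be unit vectors. For all $s$ in a HAW set there is $A$ such that $|\nabla(\xi_r\cdot h)(s)|\ge r^{-A}$ for all large $r$.
\end{lemma}

\begin{proof}
We descend through the orders of the derivatives, as is done for polynomials in \cite{FKMS}. Apply Lemma \ref{game} to $\varphi_r=r^B\partial^\iota(\xi_r\cdot h)$ for all positive integers $B$ and all multi-indices with $1\le|\iota|<l$. Let $s$ lie in all the resulting sets, and put
$$
m_j(r)=\max_{1\le|\iota|\le j}|\partial^\iota(\xi_r\cdot h)(s)|.
$$
Non-degeneracy gives $m_l(r)\gg1$. Let $2\le j\le l$, and suppose that $m_j(r)\ge r^{-A}$ for large $r$, where $A$ is a positive integer. It is enough to deduce a bound of the same kind for $m_{j-1}$.

Let $r$ be large with $m_{j-1}(r)<r^{-A}$. Some $\iota$ of order $j-1$ then has $|\nabla\partial^\iota(\xi_r\cdot h)(s)|\ge m_j(r)$. For this $\iota$ and $B=2A+2$ we have $r^{A+2}\le N_r(s)\ll r^B$. Within distance $1/N_r(s)$ of $s$, the oscillation of $\nabla\varphi_r$ is $O(r^B/N_r(s))$ if $j<l$. If $j=l$ it is $o(r^B)$, and then $N_r(s)\gg r^B$. In both cases it is $o(N_r(s))$, so $r$ is $C^{-1}$-regular. Since $P_r(s,C)\ll r^B$, we obtain $m_{j-1}(r)\ge r^{-B}\|\varphi_r(s)\|\ge r^{-A'}$ for a constant $A'$.
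\end{proof}

\subsection{Transference}

\begin{lemma}\label{trans}
Let $\gamma$ be non-increasing with $1/t\le\gamma(t)\le1$ for large $t$, and let $K$ be positive and non-decreasing. Let $x\in\R^n$ and $C>0$. Suppose that for every large integer $t$ some $u\in\Z^n$ satisfies, for all $i$ and $j$,
$$
|u_i|\le K(t)e^{k_it},\qquad\|(\Theta^Tu)_j\|\le Ce^{-t/m},\qquad\|u\cdot x\|\ge\gamma(t).
$$
Then $\Psi(q,x)\gg\gamma(T)^{m+1}/K(T)$ for large $|q|$, where $T=2m\log|q|$.
\end{lemma}

\begin{proof}
Take $t=\lceil m\log(2Cm|q|/\gamma(T))\rceil\le T$. The identity $u\cdot x=q\cdot\Theta^Tu-u\cdot(\Theta q-x)$ gives
$$
\gamma(T)\le\|u\cdot x\|\le\frac{\gamma(T)}2+K(T)\sum_ie^{k_it}\|\Theta_i(q)-x_i\|.
$$
It remains to note that $e^{k_it}\ll|q|^{mk_i}\gamma(T)^{-m}$.
\end{proof}

When using this lemma we discard the countable set $\Theta\Z^m+\Z^n$. The finitely many small $q$ then do not matter.

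\subsection{End of the proof}
We prove together the implication (c)$\Rightarrow$(a) of Theorem \ref{all} (\textbf{Case 1}) and Theorem \ref{ae}(i) (\textbf{Case 2}).

Suppose first that the sequence $(w_r)$ stops. Its last term gives $u\ne0$ with $\Theta^Tu\in\Z^m$. This happens only for a null set of $\Theta$, so we may assume that we are in Case 1. The identity above shows that $x\in\Tad$ whenever $u\cdot x\notin\Z$. Lemma \ref{grad} with $\xi_r=u/|u|$, and Lemma \ref{game} with $\varphi_r=2^ru\cdot f$, show that $u\cdot f(s)\notin\Z$ on a HAW set. From now on the sequence is infinite.

In Case 1 put $L=\R^n$ and $h=f$. In Case 2 let $h:U\to L$ be the given non-degenerate map. Let $u_r^L$ be the projection of $u_r$ onto $L$. In Case 1, \eqref{ar} gives $\log|u_r^L|\asymp a_r$. If the weights all equal $k$, it even gives
\begin{equation}\label{size}
\log|u_r^L|=ka_r+O(\log a_r).
\end{equation}

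In Case 2, \eqref{size} holds for almost every $\Theta$. Indeed, fix a unit vector $v\in L$ and let $t$ be a positive integer. There are $O(e^t/t^2)$ non-zero $u\in\Z^n$ with $|u_i|\le9e^{k_it}$ for all $i$ and $|u\cdot v|\le e^{kt}/t^2$. For each of them, the matrices modulo $1$ with $\max_j\|(\Theta^Tu)_j\|\le9e^{-t/m}$ have measure $O(e^{-t})$. Apply the Borel--Cantelli lemma and take $t=\lceil a_r\rceil$, so that $|w_r|_t\le 9$. We get $|u_r^L|\gg e^{ka_r}/a_r^2$ for large $r$. The upper bound follows from \eqref{ar}.

Let $s$ lie in the sets given by Lemma \ref{grad} for $\xi_r=u_r^L/|u_r^L|$ (with $r$ large) and by Lemma \ref{game} for $\varphi_r=u_r\cdot f$. Constants may depend on $s$. In Case 2, the coordinates outside $E_k$ contribute $O(e^{k'a_r})$ to $\nabla\varphi_r$ near $s$, for some $k'<k$. This is negligible by \eqref{size}. As $r\le a_r$, in both cases
\begin{equation}\label{Nr}
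|u_r^L|a_r^{-A}\ll N_r(s)\ll|u_r^L|
\end{equation}
for large $r$. Within distance $1/N_r(s)$ of $s$, the oscillation of $\nabla(u_r^L\cdot h)$ is $O(|u_r^L|/N_r(s))$ if $l\ge2$. If $l=1$ it is $o(|u_r^L|)$, and then $N_r(s)\gg|u_r^L|$. Thus all large $r$ are $C^{-1}$-regular at $s$.

Consider the large indices $r'$ counted by $P_r(s,C)$. By \eqref{Nr}, the numbers $a_{r'}$ lie in an interval of length $O(a_r)$, and in one of length $O(\log a_r)$ when \eqref{size} holds. Moreover $|v\cdot w_{r'}|\asymp N_r(s)$ for one of the $D$ vectors $v=\partial_if(s)$. Lemma \ref{gap} gives
$$
P_r(s,C)\ll\lambda(a_r)^d,
$$
where $\lambda(t)=\log t$ in Case 1 with unequal weights, and $\lambda(t)=\log\log t$ otherwise. Hence $\|u_r\cdot f(s)\|\ge\lambda(a_r)^{-A'}$ for some $A'$ and all large $r$.

Each large $t$ lies in some $[t_{r-1},t_r]$. Then $w_r$ is short at $t$ and $a_r\le t$. Lemma \ref{trans} with $K=3$ and $\gamma=\lambda^{-A'}$ yields
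$$
\Psi(q,f(s))\gg\lambda(\log|q|)^{-(m+1)A'}.
$$
Since $\Phi$ dominates $\lambda(\log Q)$, the proof is complete.\qed

\section{Proof of Theorems \ref{all} and \ref{ae}: necessity}

\subsection{Outline of the proof}
We construct a lattice with $J$ dual vectors whose tangential components are prescribed, and each of which detects good approximations. The trajectory $g_t\Lambda_\Theta$ passes close to this lattice by equidistribution. Alice then faces $J$ periodic obstacles with almost equal periods, and Bob can force the game into one of them.

\subsection{Equidistribution}
Let $X$ be the space of unimodular lattices in $\R^d$, with its invariant probability measure $\mu$. We use the distance induced by the right-invariant metric on $\mathrm{SL}_d(\R)$ that equals $\operatorname{tr}(Y^TY)$ at the identity. For matrices, $\|\cdot\|$ is the operator norm. Duality is an isometry of $X$, and $h$ acts with Lipschitz constant $\|h\|\|h^{-1}\|$. If $\dist(\Lambda,\Lambda')\le\delta\le1$, then $\Lambda'=h\Lambda$ with $\|h^{\pm1}-I\|\le2\delta$.

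Put $X(R)=\{h\Z^d:h\in \mathrm{SL}_d(\R),\ \|h^{\pm1}\|\le R\}$. A ball of radius $\delta\le1$ centred in $X(R)$ contains a translate of the ball of radius $\delta/R^2$ around $\Z^d$. So its measure is $\gg(\delta/R^2)^{d^2}$.

We use a theorem of Bj\"orklund and Gorodnik \cite[Corollary 2.4]{BG}; the case $r=1$ is due to Kleinbock and Margulis. There are $c>0$ and $l\geq1$ with the following property. Let $\phi_0$ be a smooth function on the torus of matrices modulo $1$, let $\phi\in C_c^\infty(X)$, let $r\in\{1,2\}$ and let $t_i>0$. Then
\begin{equation}\label{BG}
\int\phi_0(\Theta)\prod_{i=1}^r\phi(g_{t_i}\Lambda_\Theta)\,d\Theta=\mu(\phi)^r\int\phi_0+O\big(e^{-ct_*}\|\phi_0\|_{C^l}\|\phi\|_{C^l}^r\big),
\end{equation}
where $t_*=t_1$ if $r=1$, and $t_*=\min(t_1,t_2,|t_1-t_2|)$ if $r=2$. We write $\mathbb P$ for Lebesgue measure on this torus.

\begin{lemma}\label{equi}
There is $\theta>0$ for which the following hold.
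\begin{itemize}
\item[(a)] Let $\Omega$ be a non-empty open set of matrices. For large $t$, every point of $X(e^{\theta t})$ is within $e^{-\theta t}$ of $g_t\Lambda_\Theta$ for some $\Theta\in\Omega$.
\item[(b)] Let $B>0$, and let $T$ be large in terms of $B$. If $S\subset X$ is a Borel set and $S'$ is its $T^{-B}$-neighbourhood, then
\begin{gather*}
\mathbb P(g_T\Lambda_\Theta\in S)\le\mu(S')+T^{-2},\\
\mathbb P\big(g_t\Lambda_\Theta\notin S'\text{ for all }t\in[T,2T]\big)\ll\frac{(\log T)^2}{T\mu(S)}.
\end{gather*}
\item[(c)] For almost every $\Theta$ and all large $T$, every point of $X(3)$ is within $T^{-\theta}$ of $g_t\Lambda_\Theta$ for some $t\in[T,4T]$.
\end{itemize}
\end{lemma}

\begin{proof}
For bounded $S$ and small $\delta$, convolution gives $\phi\in C_c^\infty(X)$ with $0\le\phi\le1$ and $\|\phi\|_{C^l}\le\delta^{-O(1)}$, equal to $1$ on $S$ and supported in its $\delta$-neighbourhood.

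For (a), let $S$ be the ball of radius $\delta=e^{-\theta t}/2$ around the given point, and let $\phi_0$ be a bump function supported in the image of $\Omega$. For small $\theta$, the main term of \eqref{BG} with $r=1$ exceeds the error.

In (b) we may assume by exhaustion that $S$ is bounded. The first bound is \eqref{BG} with $r=1$. For the second we may assume that $\mu(S)\ge1/T$. Take $K\asymp T/(\log T)^2$ times $t_j\in[T,2T]$, spaced $(\log T)^2$ apart. By \eqref{BG}, the sum $\sum_j\phi(g_{t_j}\Lambda_\Theta)$ has mean $K\mu(\phi)+O(1/T)$ and variance at most $K\mu(\phi)+O(1/T)$. Chebyshev's inequality bounds the probability that it vanishes.

For (c), cover $X(3)$ by $O(T^{2\theta d^2})$ balls of radius $T^{-2\theta}$. Apply (b) with $B=1$ to each of them, and use the Borel--Cantelli lemma along the powers of $2$.
\end{proof}

\subsection{Lattices with prescribed dual vectors}

\begin{lemma}\label{pattern}
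There is $C=C(m,\mathbf k)$ with the following property. Let $\nu$ be a unit vector in some $E_{k'}$, and let $\xi_1,\dots,\xi_J\in\R^n$ be orthogonal to $\nu$ with $|\xi_j|\le2$. Let $0<\eta\le\epsilon\le1/C$ and $\delta=\eta^{C^J}$. Then there is $\Lambda_0\in X(3)$ such that, for every $\Lambda$ within $\delta$ of $\Lambda_0$ and every $j$, there are $w_j\in\Lambda^*$, $0<c_j\le1/\delta$ and $0<\tau_j\le\log(1/\delta)$ with
\begin{gather}
|w_j-\xi_j-c_j\nu|\le\eta,\label{p1}\\
\dist(g_{\tau_j}y,g_{\tau_j}\Lambda)\le C\epsilon\quad\text{for all }y\in\R^d\text{ with }\|w_j\cdot y\|\le\epsilon^d.\label{p2}
\end{gather}
\end{lemma}

\begin{proof}
We first treat one vector $\xi$, starting from any $\Lambda'\in X(3)$ and any $0<\rho\le\eta$. Put $\tau=C_1\log(1/\rho)$, where $C_1=C_1(m,\mathbf k)$ is large, and $c=\epsilon^{d-1}e^{k'\tau}$. Choose a coordinate vector $e_i\in E_{k'}$ and a rotation $\omega$ that commutes with all $g_t$ and sends $e_i$ to $\nu$. Let $h_\epsilon$ be diagonal, with $i$-th entry $\epsilon^{d-1}$ and all other entries $\epsilon^{-1}$. Put
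$$
H=\omega h_\epsilon,\qquad V=I+c^{-1}\xi\nu^T .
$$
Both matrices have determinant $1$.

We have $H^{-1}(\Lambda')^*\in X(\rho^{-d-1})$. By Lemma \ref{equi}(a), this lattice is within $\rho^{d+2}$ of $g_\tau\Lambda_Y$ for some matrix $Y$. The Lipschitz constant of $H$ is $\epsilon^{-d}\le\rho^{-d}$, and $\|V-I\|\le\rho^2$. So the lattice $\Lambda''$ defined by
$$
(\Lambda'')^*=VHg_\tau\Lambda_Y
$$
is within $\rho$ of $\Lambda'$. Its dual contains $w=VHg_\tau e_i=c\nu+\xi$.

Put $V'=g_{-\tau}Vg_\tau=I+\epsilon^{1-d}(g_{-\tau}\xi)\nu^T$, so that $\|(V')^{-1}\|\le2$. Then
$$
g_\tau\Lambda''=(V')^{-T}\omega h_\epsilon^{-1}\Lambda_Y^* .
$$
Given $y$, write $g_\tau y=(V')^{-T}\omega h_\epsilon^{-1}y'$. Then $y_i'=V'He_i\cdot g_\tau y=w\cdot y$. Some point of $\Lambda_Y^*$ differs from $y'$ by $\|y_i'\|$ in the $i$-th coordinate and by at most $1/2$ in the others. Hence $\|w\cdot y\|\le\epsilon^d$ implies $\dist(g_\tau y,g_\tau\Lambda'')\le2\sqrt d\,\epsilon$.

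Now let $\Lambda$ be within $2\rho^{2C_1+2}$ of $\Lambda''$. Then $\Lambda=h\Lambda''$ with $\|h^{\pm1}-I\|\le4\rho^2e^{-2\tau}$. Thus $|h^{-T}w-w|\le\eta$ and $\|g_\tau hg_{-\tau}\|\le2$. Applying the previous paragraph to $h^{-1}y$, we see that $h^{-T}w\in\Lambda^*$ satisfies \eqref{p1} and \eqref{p2}.

Finally, put $\Lambda^{(0)}=\Z^d$, $\rho_0=\eta$ and $\rho_j=\rho_{j-1}^{2C_1+2}$. Let $\Lambda^{(j)}$ be the lattice obtained from $\xi_j$, $\Lambda^{(j-1)}$ and $\rho_{j-1}$. All these lattices are within $2\eta$ of $\Z^d$, so they lie in $X(3)$. Take $\Lambda_0=\Lambda^{(J)}$. For large $C$ we have $\delta\le\rho_J$, and a lattice within $\delta$ of $\Lambda_0$ is within $2\rho_j$ of $\Lambda^{(j)}$ for every $j$.
\end{proof}

\subsection{Reduction to the real line}\label{red}
Let $\M$ be admissible, with leading weight $k$. Let $B_0\subset U$ be a closed ball on which the derivative of the leading part does not vanish. Constants may depend on $f$ and $B_0$. To $s_0\in B_0$ we attach orthogonal unit vectors $\xi$ and $\nu$ as follows.
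\begin{itemize}
\item If the weights are equal, $\xi$ is parallel to $\partial_1f(s_0)$ and $\nu$ is normal to $\M$ at $f(s_0)$.
\item Otherwise, $\xi$ is a coordinate vector in $E_k$ with $|\nabla(\xi\cdot f)(s_0)|\gg1$, and $\nu$ is a coordinate vector of weight $k'\ne k$.
\end{itemize}
Let $N_1,\dots,N_J\in[0,2]$, $R\ge1$ and a small $\epsilon>0$ be given. Take $\delta$ and $\Lambda_0$ from Lemma \ref{pattern} with $\xi_j=N_j\xi$ and $\eta=\epsilon^{d+1}/R$. Note that $\delta$ does not depend on $s_0$. For $t>0$ define the linear form
$$
\sigma(s)=e^{kt}\,\nabla(\xi\cdot f)(s_0)\cdot s .
$$

\begin{lemma}\label{lin}
Suppose that $\dist(g_t\Lambda_\Theta,\Lambda_0)\le\delta$ and $t\ge C_2\log(1/\delta)$, where $C_2=C_2(\mathbf k)$ is large. Let $B\subset B_0$ be a ball on which $\|df-df(s_0)\|\le\delta^2$, and such that $\sigma(B)$ has length at most $R$. Then there are reals $y_1,\dots,y_J$ with the following property. If $s\in B$ and
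$$
\min_j\|N_j\sigma(s)+y_j\|\le\epsilon^d/2,
$$
then $\Psi(q,f(s))\le C\epsilon$ for some $q\in\Z^m$ with $|q|\le e^{2t}$.
\end{lemma}

\begin{proof}
Let $s_1$ be the centre of $B$ and put $z=g_t(f(s)-f(s_1))$. We have $|s-s_1|\ll Re^{-kt}$, and the coordinates of $f$ of weight greater than $k$ are constant. Hence $|z|\ll R$. Also
$$
\xi\cdot z=\sigma(s)-\sigma(s_1)+O(R\delta^2),\qquad\nu\cdot z=O(R\delta^2).
$$
For equal weights the second estimate holds because $\nu$ is normal at $f(s_0)$. For unequal weights, $\nu\cdot z$ is zero if $k'>k$ and is $O(Re^{(k'-k)t})$ if $k'<k$.

Take the $w_j$ of Lemma \ref{pattern} for $\Lambda=g_t\Lambda_\Theta$, and put $y_j=w_j\cdot g_tf(s_1)-N_j\sigma(s_1)$. By \eqref{p1},
$$
w_j\cdot g_tf(s)=N_j\sigma(s)+y_j+O(R\eta).
$$
The error is $O(\epsilon^{d+1})$, so it is less than $\epsilon^d/2$. Apply \eqref{p2} to $y=g_tf(s)$ and a minimizing $j$, and put $t'=t+\tau_j\le2t$. We obtain $q$ with $|q|\le C\epsilon e^{t'/m}\le e^{t'/m}$ and $\|\Theta_i(q)-f_i(s)\|\le C\epsilon e^{-k_it'}$ for all $i$.
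\end{proof}

The lemma allows $q=0$. This is harmless when $x\notin\Z^n$, because then $\Psi(0,x)>0$, and we may include $q=0$ in the infimum defining $\Tad^\Phi$.

\subsection{A strategy for Bob}

\begin{lemma}\label{bob}
Let $b\ge2/\alpha$ and $l\ge1$ be integers, let $0<\zeta\le1/b$, and put
$$
\beta=\zeta^2/\alpha,\quad J=b^{2l},\quad R=\zeta^{-2(l+1)J-5},\quad N_j=1+\zeta^{2(l+1)(J+1-j)+1}.
$$
Suppose that in the $(\alpha,\beta)$-game on $\R$ Bob has just chosen an interval with length in $[\zeta^2R,R)$. For any reals $y_1,\dots,y_J$ he can reach, in finitely many moves, an interval of points $\sigma$ with
$$
\min_{1\le j\le J}\|N_j\sigma+y_j\|\le\zeta^{2l-3}.
$$
\end{lemma}

\begin{proof}
Write the given length as $\ell_0\zeta^{-2(l+1)J-2}$, so that $\zeta^{-1}\le\ell_0<\zeta^{-3}$. We build a tree of intervals with root $[0,\ell_0]$. To get the children of an interval of length $\ell$, cut it into $b$ equal parts and take the initial segment of length $\zeta\ell$ of each part. Every subinterval of length $\alpha\ell$ contains a child. The intervals of level $2l$ correspond to the $J$ words of length $2l$ in $b$ letters. In the \emph{word game}, two players write the letters of such a word in turn.

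Divide Bob's next moves into $J+1$ rounds of $l+1$ moves. In round $j\le J$ use the coordinate $Y_j=-(N_j-1)\sigma-y_j$. In this coordinate his intervals have the lengths of the levels $1,3,\dots,2l+1$. In the last round use the coordinate $\sigma$, in which they have the lengths of the levels $0,2,\dots,2l$.

The first interval of each round has length at least $1$ in its coordinate, and $\beta\le1/2$. So Bob can make it an integer translate of any interval of the tree at that level. After this he stays in the translated tree: Alice's interval contains a child of his interval, which he records as her letter, and he selects a child of that child. Thus each round is a play of the word game. Bob is the first player in rounds $1,\dots,J$ and the second player in the last round.

Let $\mathcal F$ be the set of words produced so far. The word game is finite, hence determined. So if the second player cannot force a word in $\mathcal F$, the first player can force a word outside $\mathcal F$. In that case Bob uses the next round to enlarge $\mathcal F$; otherwise he plays it with arbitrary letters. There are only $J$ words, so after $J$ rounds the second player can force a word in $\mathcal F$. Bob does this in the last round. Then, for some $j$, the numbers $\sigma$ and $Y_j$ lie modulo $1$ in the same interval of length $\ell_0\zeta^{2l}\le\zeta^{2l-3}$. Finally, $\sigma-Y_j=N_j\sigma+y_j$.
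\end{proof}

\subsection{End of the proof}
Let $\lambda(t)$ be $\log\log t$ or $\log t$, and suppose that $\Phi$ does not dominate $\lambda(\log Q)$. Then there are $A\geq1$ and a sequence $\mathcal T$ tending to infinity such that
$$
\Phi(e^{8T})\le\lambda(T)^A\qquad(T\in\mathcal T).
$$
Given $\alpha$, put $b=\lceil2/\alpha\rceil$, $\zeta=b^{-2d(A+2)}$ and $\beta=\zeta^2/\alpha$. For large $T\in\mathcal T$ let $l$ be maximal with $J=b^{2l}\le\sqrt{\lambda(T)}$. Take $R$ and $N_j$ from Lemma \ref{bob}, put $\epsilon=\lambda(T)^{-A-1}$, and define $\delta$ as in Subsection \ref{red}. As $T\to\infty$,
\begin{equation}\label{par}
\zeta^{2l-3}\asymp\lambda(T)^{-d(A+2)}=o(\epsilon^d),\qquad\log(1/\delta)=\exp O\big(\sqrt{\lambda(T)}\big).
\end{equation}

\emph{Proof of Theorem \ref{ae}(ii).} Here $\lambda(t)=\log\log t$, so $\delta>T^{-\theta}$ for large $T$. Let $\Theta$ satisfy Lemma \ref{equi}(c), and let $\M$ be an admissible $C^2$ manifold. Bob starts with a ball $B_0$ as in Subsection \ref{red} such that $f(B_0)\cap\Z^n=\emptyset$. He then repeats the following procedure.

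He takes $T\in\mathcal T$, large in terms of the current position. He plays arbitrarily until the radius of his ball first drops below $\delta^3$, and calls its centre $s_0$. On this ball $\|df-df(s_0)\|\le\delta^2$. The point $s_0$ determines $\Lambda_0$, and Lemma \ref{equi}(c) gives $t\in[T,4T]$ with $\dist(g_t\Lambda_\Theta,\Lambda_0)\le\delta$. By \eqref{par} we have $t\ge C_2\log(1/\delta)$, and the image of the ball under $\sigma$ has length $\gg\delta^3e^{kT}$, which exceeds $R$. Bob waits until this length lies in $[\zeta^2R,R)$, and takes the $y_j$ from Lemma \ref{lin}.

The form $\sigma$ sends balls to intervals of proportional length, and every subinterval of the image of a ball is the image of a sub-ball. So Bob can follow Lemma \ref{bob}. By \eqref{par} and Lemma \ref{lin}, he reaches a ball in which every $s$ satisfies
$$
\Phi(\bar q)\Psi(q,f(s))\le C\epsilon\,\Phi(e^{8T})\le C/\lambda(T)
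$$
for some $q$. As $T\to\infty$ along the repetitions, the outcome is not in $f^{-1}(\Tad^\Phi)$. Since $\alpha$ was arbitrary, this set is not winning.\qed

\smallskip
\emph{Proof of Theorem \ref{all}.} It remains to prove (b)$\Rightarrow$(c). For equal weights this follows from Theorem \ref{ae}(ii). For unequal weights take $\lambda(t)=\log t$. Then $\log(1/\delta)=T^{o(1)}$ by \eqref{par}. The lattice $\Lambda_0$ can now be chosen to depend only on $T$, $b$ and the pair of coordinate vectors $(\xi,\nu)$. Fix $b$ and this pair. By Lemma \ref{equi}(a), the matrices with $\dist(g_T\Lambda_\Theta,\Lambda_0)<\delta$ for infinitely many $T\in\mathcal T$ form a dense $G_\delta$ set. Take $\Theta$ in the intersection of these countably many sets. Bob chooses $B_0$ so small that one pair $(\xi,\nu)$ serves for all $s_0\in B_0$. He then plays as above, using these values of $T$ and $t=T$. Hence $\Tad^\Phi$ is not winning on $\M$.\qed

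\section{Proof of Theorem \ref{iso}}

Put $p=d+1-\kappa<d$, so that $a_0=1/(np)$. Fix $a'$ strictly between $a$ and $a_0$, and let
$$
\Pi_T=[-T^{-a'},T^{-a'}]^n\times[-1,1]^m .
$$

\subsection{The case $a>a_0$}
We use the mean value formula of Siegel and Rogers \cite{R}: for $j<d$, the $\mu$-average number of linearly independent $j$-tuples of lattice vectors in a Borel subset of $(\R^d)^j$ equals its volume. Together with Lemma \ref{equi}(b) and the Borel--Cantelli lemma, it gives two facts for almost every $\Theta$ and all large integers $t$.

\textbf{Fact 1.} \emph{The lattice $g_t\Lambda_\Theta$ has fewer than $p$ independent vectors in $\Pi_t$.} Indeed, for large $B$, a lattice within $t^{-B}$ of one that violates this has $p$ independent vectors in $2\Pi_t$. Such lattices have measure $O(t^{-a'np})$, which is summable.

\textbf{Fact 2.} \emph{There is a constant $B$ such that, for each weight $k$ and $j=\dim E_k$, any $j$ independent vectors of $g_{-t}\Lambda_\Theta^*$ of length at most $t^{a'+1}$ have projections onto $E_k$ with $|\det|>t^{-B}$.} Indeed, for $B'$ large in terms of $B$, a lattice within $t^{-B'}$ of one that violates this also violates it with both bounds doubled. One of the projections is then within $O(t^{-B/j})$ of the span of the preceding ones. These tuples have volume $O(t^{(a'+1)dj-B/j})$, which is summable for large $B$.

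By Fact 1, the $p$-th successive minimum of $\Pi_t$ with respect to $g_t\Lambda_\Theta$ exceeds $1$. By Mahler's theorem on polar bodies \cite[Ch.~VIII]{C2}, the $\kappa$-th minimum of the polar body with respect to the dual lattice is at most $d!$. So $g_{-t}\Lambda^*_\Theta$ has $\kappa$ independent vectors in $d!\,([-t^{a'},t^{a'}]^n\times[-1,1]^m)$. By Fact 2, for every unit vector $v$ in any $E_k$, one of these vectors $w$ has $|w\cdot v|\ge t^{-O(1)}$.

Let $f$ be an affine parametrization of an affine subspace with leading weight $k$. Take $v$ parallel to a non-zero partial derivative of its leading part. The first $n$ coordinates of $g_tw$ form a vector $u_t\in\Z^n$ with
\begin{gather*}
|u_{t,i}|\ll t^{a'}e^{k_it},\qquad\|(\Theta^Tu_t)_j\|\ll e^{-t/m},\\
\log|\nabla(u_t\cdot f)|=kt+O(\log t).
\end{gather*}
Apply Lemma \ref{game} to the affine functions $\varphi_t=u_t\cdot f$. All large $t$ are regular, and $P_t(s,C)\ll\log t$. So on a HAW set we have $\|u_t\cdot f(s)\|\ge(\log t)^{-A}$ for some $A=A(s)$ and all large $t$. Lemma \ref{trans} gives
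$$
\Psi(q,f(s))\gg(\log|q|)^{-a'}(\log\log|q|)^{-(m+1)A},
$$
and this is enough because $a'<a$.

\subsection{The case $a<a_0$}
Let $E=E_k$ have dimension $\kappa$, and let $\mathcal O$ be a non-empty open subset of its unit sphere. Since $p+\kappa=d+1$, the $p$-dimensional subspaces of $\R^d$ that meet $\mathcal O$ form a set with non-empty interior. Fix a closed ball $\mathcal G$ in this interior. Put $\epsilon=T^{-a'n/d}$. Let $S$ be the set of lattices with $p$ independent vectors of length at most $\epsilon$ that span an element of $\mathcal G$.

We claim that $\mu(S)\gg\epsilon^{dp}$. Finitely many rotations of $\mathcal G$ cover the Grassmannian, so we may ignore the condition on the span. A Siegel set covers $X$ with bounded multiplicity, and in Iwasawa coordinates with diagonal part $(\delta_1,\dots,\delta_d)$ the Haar density is $\prod_{i<j}\delta_i/\delta_j$. Consider the region where $\delta_1,\dots,\delta_p$ are comparable to a small multiple of $\epsilon$ and the other $\delta_i$ are comparable to $\epsilon^{-p/(d-p)}$. It has measure $\asymp\epsilon^{dp}$, which proves the claim.

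The unimodular diagonal matrix $h_T$ that sends $[-\epsilon,\epsilon]^d$ to $\Pi_T$ is scalar on $E$. For large $B$ and $T$, every lattice within $T^{-B}$ of $h_TS$ therefore has $p$ independent vectors in $2\Pi_T$ whose span contains some $v\in\mathcal O$. We have $\mu(h_TS)\gg T^{-a'np}$ and $a'np<1$. By Lemma \ref{equi}(b), for almost every $\Theta$ and every large power $T$ of $2$, some $g_t\Lambda_\Theta$ with $t\in[T,2T]$ is such a lattice. We may assume this for all $\mathcal O$ in a countable base. We may also assume that $\Theta\Z^m+\Z^n$ is dense.

The line $\R v$ is invariant under $g_t$, and each of its points differs from a point of $g_t\Lambda_\Theta$ by an element of $p\Pi_T$. Fix $y\in\Theta\Z^m+\Z^n$. For large $T$, every $x\in y+\R v$ thus admits $q$ with $|q|\ll e^{t/m}$ and $\|\Theta_i(q)-x_i\|\ll T^{-a'}e^{-k_it}$. Hence $\Phi(\bar q)\Psi(q,x)\ll T^{a-a'}$, which tends to $0$.

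Consider the space of pairs $(y,v)$, where $y\in\R^n$ and $v$ is a unit vector of $E$. Let $G_j$ be the set of pairs such that $\inf_q\Phi(\bar q)\Psi(q,x)<1/j$ for all $x\in y+[-j,j]v$. It is open by compactness of the segment, and we have just shown that it is dense. The pairs whose line meets $\Z^n$ form a meagre set. By Baire's theorem some pair outside this set lies in every $G_j$, and its line is disjoint from $\Tad^\Phi$.\qed

\section{Proof of Theorem \ref{rev}}

\begin{lemma}\label{sieve}
For every $\gamma>0$ there is $K$ with the following property. For all $J\geq1$ and all reals $y_1,\dots,y_J$, the points $z$ of any unit interval with $\min_{j\le J}\|jz+y_j\|>\gamma$ can be covered by $K$ intervals of length $2/J$.
\end{lemma}

\begin{proof}
Take a real trigonometric polynomial $F$ with period $1$ and mean zero such that $F(x)\ge1$ when $\|x\|\ge\gamma$. For the points in question, $\sum_jF(jz+y_j)\ge J$. Hence
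$$
\Big|\sum_{j=1}^Je^{2\pi ihy_j}e^{2\pi ijhz}\Big|\gg_\gamma J
$$
for some integer $1\le h\le\deg F$. By the large sieve inequality, the squares of these sums add up to $O(J^2)$ over any set of values $hz$ that is $1/J$-separated modulo $1$. So, for each $h$, a maximal separated set of the values satisfying the displayed bound has $O_\gamma(1)$ elements. The lemma follows.
\end{proof}

Let $\Theta$ satisfy Lemma \ref{equi}(c). Consider the hyperplane absolute game with parameter $\beta$ and first ball $B_0$. Given a small $\epsilon$, take $K$ from Lemma \ref{sieve} with $\gamma=\epsilon^d/2$. Choose an integer $J\ge2\beta^{-K-1}$, and use Subsection \ref{red} with $N_j=j/J$ and $R=J$.

Alice bisects until $\|df-df(s_0)\|\le\delta^2$ on the current ball, where $s_0$ is its centre. By Lemma \ref{equi}(c) there is $t\ge C_2\log(1/\delta)$ with $\dist(g_t\Lambda_\Theta,\Lambda_0)\le\delta$, so large that the image of the ball under $z=\sigma/J$ is longer than $1$. She bisects again until this length lies in $[\beta,1]$, and takes the $y_j$ from Lemma \ref{lin}.

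At each of her next $K$ moves she can delete the preimage under $z$ of any interval of length $\beta^{K+1}\ge2/J$. She deletes the preimages of the intervals given by Lemma \ref{sieve}. By Lemma \ref{lin}, every remaining point satisfies $\inf_q\Psi(q,f(s))\le C\epsilon$.

Alice repeats this with $\epsilon\to0$. Between the repetitions she deletes the points of the countable set $f^{-1}(\Z^n)$ one at a time. The outcome $s$ satisfies $f(s)\notin\Tad$.\qed

\end{document}
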